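# Exact boson peak and instability thresholds in a harmonic scalar model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional off-lattice scalar model of glass vibrations in two limits in which its mechanical instability becomes sharp. No resummation or effective medium is assumed. When the dispersion relation has a low minimum at finite wavenumber, we obtain the critical density $\rho_c$ and the low-frequency spectrum in closed form, with error bounds. Debye's law holds below an edge, and a boson peak rises above it. The peak frequency vanishes as $(\rho-\rho_c)^{1/4}$, sound is linear at the peak, and the order parameter has exponent $1/2$. For the spring function of Grigera, Martín-Mayor, Parisi and Verrocchio, we find the exact asymptotic critical density as the bare sound velocity vanishes. That instability has no boson peak on its critical scale.

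---

Near 1 THz a glass has more vibrational modes than its sound waves account for. The surplus produces the boson peak (BP), a maximum of $g(\omega)/\omega^2$, where $g$ is the density of states (DOS). Three observations constrain any explanation [1]. The peak frequency $\omega_{\rm BP}$ lies far below the band edge, sound still disperses linearly there, and the peak grows and moves down as the material becomes less stable. The excess modes have also been associated with a nearly flat band [2].

Grigera, Martín-Mayor, Parisi and Verrocchio [1] found these features in a Euclidean random matrix model and attributed them to a nearby instability at a density $\rho_c$. A partial resummation of diagrams gave them $\omega_{\rm BP}\propto\rho-\rho_c$, a critical law $g\propto\omega^{3/2}$, and an order-parameter exponent $\beta=1/2$. They noted that it overestimates $\rho_c$ and probably misses the exponent. The theory was later extended to vector displacements [3] and improved by non-planar diagrams [4], but it remains an uncontrolled closure. The effective medium theory of spring networks [5] predicts instead a gap, a critical $\omega^2$ law, and a peak frequency proportional to the fourth root of the distance to the instability. The $\omega^2$ law is exact in a mean-field model that has neither space nor sound [6]. To our knowledge, neither scenario has been proved for particles in finite dimension.

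In this Letter we prove that the scalar model has an asymptotically sharp instability preceded by a BP, and we compute both. Two of the ingredients are old. Takeno and Goda [7] proposed that a roton-like minimum of the dispersion supplies the excess modes of glasses. Galstyan and Raikh [8] argued diagrammatically, for electrons with a ring of band minima, that the self-consistent Born approximation becomes exact. Our Eq. (21) is the counterpart of their equation. A thin momentum shell was viewed as a random matrix in [9], and self-consistent equations for the Anderson model were justified in [10]. Our task is to reduce the off-lattice Hessian, whose entries are strongly dependent, to a form covered by sharp matrix concentration inequalities [11,12], without losing the far less numerous sound modes.

The equilibrium positions $x_i$ form a Poisson process of density $\rho$ in a periodic cube of side $L$. The spring function $f$ is radial, smooth and rapidly decreasing, and is periodized. We normalize its Fourier transform by $\hat f(0)=1$ and divide the Hessian of [1] by $\rho$:

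$$H_{ij}=\frac1\rho\Big[\delta_{ij}\sum_k f(x_i-x_k)-f(x_i-x_j)\Big].\tag{1}$$

The eigenvalues are $E=\omega^2$, and the bare dispersion is $\epsilon(p)=1-\hat f(p)$. Let $N(E)$ count the eigenvalues below $E$, let $n_L=L^{-3}\,\mathbb E N$, and let $n$ be its limit as $L\to\infty$. Then $g(\omega)=2\omega n'(\omega^2)/\rho$, and the order parameter of [1] is proportional to $n'(0)$. Our theorems concern $n$. Statements about $g$ and $n'(0)$ refer to derivatives of the limit laws, that is, to the DOS averaged over arbitrarily small fixed windows of the rescaled frequency.

At finite density there is no strict transition, as anticipated in [13]. Indeed, if $f$ is negative somewhere, $H_{ii}$ is a compound Poisson variable that is unbounded below. Convexity and the Cauchy–Schwarz inequality give

$$\mathbb E\sum_i(E-H_{ii})_+\le\mathbb E\,{\rm Tr}(E-H)_+\le[\mathbb EN(E)]^{1/2}\,[\mathbb E\,{\rm Tr}(E-H)^2]^{1/2}.$$

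The left side and the last expectation are both of order $L^3$, so $n(E)>0$ for every $E$. A critical density can therefore be defined only in a limit. We treat two such limits, in both of which $\rho_c\to\infty$.

In the first, a sphere of wavevectors becomes soft. Let $f=h*h$, with $h$ real and radial, and let $h$ tend to a limit in the Schwartz space. We assume that the limiting dispersion is nonnegative and vanishes only at $p=0$ and at one positive wavenumber, with positive second derivative at both. Close to the limit,

$$\epsilon(p)=c^2p^2+O(p^4),\qquad \epsilon(p)=\Delta+b(p-p_0)^2+O(|p-p_0|^3),\tag{2}$$

where $p_0$ is the position of the second minimum. We take $\Delta\downarrow0$.

An example is $\hat h(p)=(1+\lambda p^4)e^{-p^2/4}$, with $\lambda$ increasing to $\min_{t>0}(e^{t/4}-1)/t^2$. This minimum is unique and nondegenerate, because the power series shows that the function has positive second derivative. The resulting $f$ is a polynomial times $e^{-x^2/2}$, as in [1].

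Define

$$J=\frac1{8\pi\sqrt b}\int_0^{2p_0}\epsilon(q)^2q\,dq,\quad w=\Big(\frac J\rho\Big)^{1/3},\quad \rho_c=J\Big(\frac3\Delta\Big)^{3/2},\tag{3}$$

and $E_0=\Delta-3w^2=\Delta[1-(\rho_c/\rho)^{2/3}]$. Throughout, $\ell=\rho^{1/60}$; we have not optimized this exponent.

**Theorem 1.** *Fix $K>1$ and put $x=(E-E_0)/w^2$. As $\Delta\downarrow0$, uniformly for $K^{-1}\le\rho/\rho_c\le K$ and $|E|\le K\Delta$,*

$$n(E)=\frac{p_0^2\,w}{\pi^2\sqrt b}\Big[\Phi(x)+O\Big(\frac{\log\ell}{\ell}\Big)\Big].\tag{4}$$

*Here $\Phi=0$ for $x\le0$, while for $x\geq 0$*

$$x=\frac{(1-u)(1+2u)^2}{u},\qquad \Phi=\frac{(1-u^3)^{3/2}}{\sqrt u},\qquad 0<u\le1.\tag{5}$$

*Moreover, there is a constant $C$ such that for $x\le-C/\ell$,*

$$n(E)=\frac{E_+^{3/2}}{6\pi^2c^3}\big[1+O(\rho^{-1/6})\big]+O(e^{-\ell/4}).\tag{6}$$

Let us read off the physics before giving the proof. The number of unstable modes per unit volume is of order $\rho^{-1/3}$ below $\rho_c$, and smaller than every power of $1/\rho$ above it. From (5), $\Phi'=\frac12\sqrt{u-u^4}$, which behaves as $\frac12\sqrt{x/3}$ at small $x$. Hence $n'(0)\propto(\rho_c-\rho)^{1/2}$, and $\beta=1/2$.

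For $\rho>\rho_c$, the spectrum follows the Debye DOS $g_D$ up to $\omega^2=E_0$. Above this edge,

$$\frac{g(\omega)}{g_D(\omega)}=\frac{2p_0^2c^3}{\sqrt b}\,\frac{\sqrt{u-u^4}}{w\,\omega}.\tag{7}$$

Put $U=u^3$, so that $\omega^2/w^2=3(\rho/\rho_c)^{2/3}-(4U-1)/u$. Setting the derivative of (7) to zero gives

$$\begin{gathered}
3\Big(\frac\rho{\rho_c}\Big)^{2/3}=\frac{8U^2-U+2}{U^{1/3}(4U-1)},\qquad
\frac{\omega_{\rm BP}^2}{\Delta}=\frac{(1-U)(1+8U)}{8U^2-U+2},\\
\frac{g}{g_D}\Big|_{\rm BP}=\frac{2p_0^2c^3}{\sqrt b\,\Delta}\,\frac{8U^2-U+2}{\sqrt{(4U-1)(1+8U)}}.
\end{gathered}\tag{8}$$

On $1/4<U<1$, the derivatives of the three right sides have the signs of $U-1$, $1-4U$ and $8U-5$, respectively. The first decreases from infinity to 3. It follows that:

- There is exactly one peak for each $\rho>\rho_c$. It moves down as $\rho$ decreases, and near the threshold $\omega_{\rm BP}\simeq\sqrt\Delta\,[\frac65(\rho/\rho_c-1)]^{1/4}$.
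- For $\rho_c<\rho<\sqrt{8/5}\,\rho_c$, the peak grows relative to the Debye level as $\rho$ decreases.
- At $\rho_c$, $g\propto\omega^2$ at low frequency, with $g/g_D=2\sqrt3\,p_0^2c^3/(\sqrt b\,\Delta)$.

Sound is linear at the peak. The variance formula for Poisson sums gives exactly

$$\frac1{\rho L^3}\,\mathbb E\sum_j\big|[(H-\epsilon(k))e^{ik\cdot x}]_j\big|^2=\frac1\rho\int f(y)^2|1-e^{ik\cdot y}|^2d^3y\le\frac{Ck^2}\rho .\tag{9}$$

This is the second moment of the spectral function about $\epsilon(k)$. At $k=\omega_{\rm BP}/c$ and fixed $\rho/\rho_c>1$, the Brillouin line thus sits at $\omega=ck$, with relative width $O(\Delta^{1/4})$.

The second limit concerns the spring function of [1] itself, $f\propto(1-\alpha x^2)e^{-x^2/2}$. Here

$$\hat f(p)=\big[1+(\tfrac12-m)p^2\big]e^{-p^2/2},\qquad m=\frac{1-5\alpha}{2(1-3\alpha)},$$

and $m$ is the squared bare sound velocity. For this family define

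$$\rho_c=\frac{J_0}m,\qquad J_0=\frac1{24\pi^2}\int_0^\infty\frac{p^8e^{-p^2}\,dp}{1-(1+p^2/2)e^{-p^2/2}}.\tag{10}$$

**Theorem 2.** *As $\alpha\uparrow1/5$ with $\rho/\rho_c>0$ and $e\in\mathbb R$ fixed,*

$$\rho^{3/2}\,n(e/\rho^2)\to\frac1{(2\pi)^3}\,{\rm vol}\Big\{q\in\mathbb R^3:\ J_0\Big(\frac\rho{\rho_c}-1\Big)q^2+\frac{q^4}8<e\Big\}.\tag{11}$$

The constant $J_0$ comes from the one-loop self-energy of [14]. The theorem shows that higher orders do not move the threshold, even though this term cancels the bare modulus completely. Below $\rho_c$, Eq. (11) gives $n(0)\propto(\rho_c-\rho)^{3/2}$ and $n'(0)\propto(\rho_c-\rho)^{-1/2}$. At $\rho_c$ it gives $g\propto\omega^{1/2}$. Above $\rho_c$ we have $g/\omega^2\propto(q/\omega)^2/\omega'(q)$. Both $\omega/q$ and $\omega'(q)$ increase with $q$, so there is no BP on this scale.

Let us now prove both theorems, starting with the estimates they share. In Theorem 2 we take $\hat h=\hat f^{1/2}$, which also converges in the Schwartz space. Constants $C$ depend only on the family of springs and on the fixed parameters. We set $\zeta=\ell\rho^{-1/2}=\ell^{-29}$.

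We first reduce to a finite volume. Tile a much larger torus by cubes of side $L$, leaving a negligible remainder, and compare its matrix with the direct sum of the periodic matrices of the cubes. For a particle at distance $t$ from the faces, the change in its spring function has $L^1$ and $L^2$ norms at most $C(1+t)^{-2}$. The difference of the two matrices therefore has mean squared Hilbert–Schmidt norm at most $C(1+\rho)/L$ per unit volume. On average, at most $C(1+\rho)L^{-1/2}$ of its eigenvalues per unit volume exceed $\tau=L^{-1/4}$ in modulus. By the min–max principle the limit $n$ exists, and for $L\ge C(1+\rho)^4$,

$$n_L(E-2\tau)-\tau\le n(E)\le n_L(E+2\tau)+\tau.\tag{12}$$

We take $L=e^\ell$. Sums over wavevectors then equal integrals up to exponentially small errors. By Cauchy–Schwarz, an event of probability $O(e^{-\ell})$ contributes $O(\rho e^{-\ell/2})$ to $n_L$ and can be discarded.

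Next we control the density fluctuations. Write $\mu=\rho^{-1}\sum_i\delta_{x_i}=1+\xi$. Let $\Gamma$ be the periodization of $e^{-|x|}/8\pi$, the Green function of $(1-\nabla^2)^2$. Bernstein's inequality gives $\mathbb P(|\Gamma*\xi(x)|>\zeta/2)\le2e^{-\ell^2/C}$. Since $|\nabla\Gamma|\le\Gamma$, the function $\log(\Gamma*\mu)$ is 1-Lipschitz. A union bound on a grid of mesh $1/\rho$ thus gives $\|\Gamma*\xi\|_\infty\le\zeta$ outside an event of probability $e^{-\ell}$, which we discard. Integration by parts yields

$$\Big|\int\phi\,d\xi\Big|\le\zeta\|(1-\nabla^2)^2\phi\|_{L^1},\qquad\Big|\int\phi\psi\,d\xi\Big|\le C\zeta\|\phi\|_{(4)}\|\psi\|_{(4)}.\tag{13}$$

Here $\|\cdot\|_{(4)}$ is the $L^2$ Sobolev norm of order four. Unmarked norms and scalar products of functions refer to $L^2(dx)$, and a subscript $\mu$ to $L^2(\mu)$. By (13), $\|\phi\|_\mu\le C\|\phi\|_{(4)}$. Also, if $d=f*\mu$, then $d-1$ and its derivatives are uniformly $O(\zeta)$.

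The matrix $H$ acts on $L^2(\mu)$, with quadratic form

$$\mathcal E(\phi)=\tfrac12\iint f(x-y)|\phi(x)-\phi(y)|^2\mu(dx)\mu(dy)=\langle\phi,d\phi\rangle_\mu-\|h*(\phi\mu)\|^2.\tag{14}$$

On smooth functions $H=\epsilon+B$, where $\epsilon$ acts as a Fourier multiplier and

$$B\phi(x)=\int f(x-y)[\phi(x)-\phi(y)]\,\xi(dy).$$

Since $B\phi=(d-1)\phi-f*(\phi\xi)$, Eq. (13) and duality give $\|B\phi\|_{(4)}\le C\zeta\|\phi\|_{(4)}$.

Translation invariance improves this bound for long waves. Let $\mathcal A$ be spanned by the plane waves with $|p|\le k_1$, where $k_1\le C$ is chosen below. For $\phi\in\mathcal A$,

$$\begin{gathered}
\|\phi\|_\mu^2=[1+O(\zeta)]\|\phi\|^2,\qquad\|B\phi\|_{(4)}\le C\zeta\|\nabla\phi\|,\\
\mathcal E(\phi)=\langle\phi,\epsilon\phi\rangle+O(\zeta)\|\nabla\phi\|^2.
\end{gathered}\tag{15}$$

The first relation is immediate. For the other two, apply the first bound in (13) to each variable integrated against $\xi$. After differentiation, every occurrence of $\phi$ is either a difference $\phi(x)-\phi(x-r)$, of norm at most $|r|\|\nabla\phi\|$, or a derivative, of norm at most $C\|\nabla\phi\|$. The remaining integral over $r$ converges by the decay of $f$.

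Let $\mathcal A^\perp$ be the orthogonal complement of $\mathcal A$ in $L^2(\mu)$, and let $P$ project $L^2(dx)$ on $|p|>k_1$. Define

$$\mathcal E'(\chi)=\langle\chi,d\chi\rangle_\mu-\|Ph*(\chi\mu)\|^2,$$

with counting function $N'$ on $L^2(\mu)$. Then $\mathcal E\le\mathcal E'$, with equality on $\mathcal A^\perp$. Since $\epsilon\mathcal A\subset\mathcal A$, only $B$ couples $\mathcal A$ to $\mathcal A^\perp$.

We shall use the following published results. Let $Z=A+\sum_iZ_i$ be a Hermitian $D\times D$ matrix, with $A$ deterministic and the $Z_i$ independent, centered and of norm at most $R$. Put $\mathcal S[G]=\mathbb E(Z-A)G(Z-A)$ and $\sigma^2=\|\mathcal S[1]\|$. Let $v^2$ be the norm of the $D^2\times D^2$ covariance matrix of the entries. Let $Z_{\rm free}$ be the semicircular operator with the same mean and covariance, and $G_{\rm free}(\Lambda)$ the matrix-valued expectation of $(Z_{\rm free}-\Lambda)^{-1}$.

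- **(F1)** With probability at least $1-2De^{-t}$, $\|Z-A\|\le C(\sigma t^{1/2}+Rt)$ [15].
- **(F2)** For $t\ge\log D$, with probability at least $1-2De^{-t}$, every eigenvalue of $Z$ is within $C[(v\sigma)^{1/2}t^{3/4}+vt^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt]$ of the spectrum of $Z_{\rm free}$. This combines Theorem 2.1 of [11] with spectrum universality in [12].
- **(F3)** For $\eta={\rm Im}\,x>0$, $\|\mathbb E(Z-x)^{-1}-G_{\rm free}(x)\|\le C[v^2\sigma^2\eta^{-5}+(R\sigma^2+R^3\log D)\eta^{-4}]$. This combines the resolvent theorems of [11] and [12].
- **(F4)** For a matrix $\Lambda$ with ${\rm Im}\,\Lambda>0$, $G_{\rm free}(\Lambda)$ is the unique solution of $G^{-1}=A-\Lambda-\mathcal S[G]$ with ${\rm Im}\,G>0$ [16].
- **(F5)** For every $G>0$, $Z_{\rm free}\ge\lambda_{\min}(A-G^{-1}-\mathcal S[G])$ [17].

**Proof of Theorem 1.** Here $w\asymp\rho^{-1/3}=\ell^{-20}$ and $\Delta,|E|\le Cw^2$. We take $k_1=p_0/2$.

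(i) We separate the sound waves. On $\mathcal A$ we have $\epsilon\asymp p^2$. For $\phi\in\mathcal A$ and $\chi\in\mathcal A^\perp$, Eq. (15) gives

$$2|\langle\chi,B\phi\rangle_\mu|\le\rho^{-1/6}\langle\phi,\epsilon\phi\rangle+C\zeta^2\rho^{1/6}\|\chi\|_\mu^2,$$

and $\zeta^2\rho^{1/6}\ll w^2/\ell$. Let $N_{\rm ac}(E)$ count the wavevectors with $|p|\le k_1$ and $\epsilon(p)<E$. The min–max principle yields

$$\begin{aligned}
N(E)&\ge\max\{N_{\rm ac}((1-C\rho^{-1/6})E),\ N'(E)\},\\
N(E)&\le N_{\rm ac}((1+C\rho^{-1/6})E)+N'(E+w^2/\ell).
\end{aligned}\tag{16}$$

(ii) We make the problem linear in the disorder. Put $T\chi=Ph*[(d-E)^{-1/2}\chi\mu]$. The form $\mathcal E'-E$ is congruent to $1-T^*T$. Hence $N'(E)$ is the number of eigenvalues above 1 of $TT^*=Ph\,\frac{\mu}{d-E}\,hP$, where $h$ acts by convolution. Now

$$\frac{(1-E)\mu}{d-E}=1+(\xi-f*\xi)+(a+d-1)+a\xi,\qquad a=\frac{1-d}{d-E}.$$

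The function $a$ and its derivatives are $O(\zeta)$, and $a+d-1=O(\zeta^2+\zeta|E|)=O(\zeta^2)$. By (13), the last two terms contribute $O(\zeta^2)$ in operator norm. On the range of $P$, therefore,

$$(1-E)(1-TT^*)=\epsilon+V-E+O(\zeta^2),$$

$$V_{pp'}=-\hat h(p)\hat h(p')\,\epsilon(p-p')\,\xi_{p-p'},\qquad\xi_q=L^{-3}\int e^{-iq\cdot x}d\xi.\tag{17}$$

By (13) and the decay of $\hat h$, deleting the rows and columns of $V$ with $|p|>\rho$ costs another $O(\zeta^2)$. Those modes then have $\epsilon\simeq1$ and are not counted. The remaining dimension satisfies $\log D\le4\ell$.

Condition on the number of particles. By Chebyshev's inequality it is $\rho L^3[1+O(1/L)]$ outside an event of probability $e^{-\ell}$. Because $\epsilon(0)=0$, $V$ is a sum of independent centered matrices, one per particle, each of norm at most $C/\rho$. For nonzero $q,q'$,

$$\mathbb E\,\xi_q\bar\xi_{q'}=\delta_{qq'}\,[1+O(1/L)]/(\rho L^3).\tag{18}$$

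(iii) We restrict to a thin shell. Put $y(p)=\sqrt b\,(|p|-p_0)/w$, $\kappa=\ell^2$ and $S=\{p:|y(p)|\le\kappa\}$. Let $W=\epsilon+\kappa^2w^2$ and $Y=W^{-1/2}VW^{-1/2}$. Since $L^{-3}\sum_{|p|>k_1}\hat f/W\le C/(\kappa w)$, Eq. (18) gives

$$\|\mathbb EY^2\|\le C\rho^{-1}(\kappa w)^{-3}\le C\kappa^{-3}.$$

The summands of $Y$ have norm at most $Cw$. Thus (F1) with $t=5\ell$ gives $\|Y\|\le C\ell^{-5/2}$.

Off the shell $\epsilon\ge W/C$, so that block of $\epsilon+V-E$ is at least $W/C$. Eliminating it by a Schur complement changes the shell block by at most $C\|Y\|^2\kappa^2w^2\le Cw^2/\ell$. Let $Z$ be the shell block of $(\epsilon+V-E_0)/w^2$, with counting function $N_Z$. Since $\zeta^2\ll w^2/\ell$, we have shown that

$$N_Z(x-C/\ell)\le N'(E)\le N_Z(x+C/\ell).\tag{19}$$

(iv) We estimate the parameters of $Z$. The number of modes per unit $y$ is $\mathcal N=p_0^2wL^3/(2\pi^2\sqrt b)$, up to a factor $1+O(\kappa w)$, so $D\asymp\kappa\mathcal N$. The mean of $Z$ is diagonal, $A=y^2+3+O(\kappa^3w)$. Equation (18) gives $\sigma^2\le CD/(w^4\rho L^3)$. Bounding each summand by its Hilbert–Schmidt norm gives $R\le CD/(w^2\rho L^3)$.

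The covariance matrix splits into rank-one blocks labelled by $q=p-p'$. Hence

$$v^2\le\frac C{w^4\rho L^3}\max_{q\neq0}\ \epsilon(q)^2\,\#[S\cap(S+q)].$$

In the coordinates $r_1=|p|$, $r_2=|p-q|$, the volume element is $2\pi r_1r_2\,dr_1dr_2/|q|$. The intersection therefore contains at most $CL^3(\kappa w)^2/|q|$ wavevectors. The factor $1/|q|$ is harmless because $\epsilon(q)^2\le C|q|$. Altogether,

$$\sigma\le C\ell,\qquad v\le C\ell^{-8},\qquad R\le C\ell^{-38}.\tag{20}$$

With $t=5\ell$, the distance in (F2) is $O(\ell^{-2})$. For $\eta\ge1/\ell$, the error in (F3) is $O(\ell^{-9})$.

(v) We solve the free model. Consider the equation

$$x=3-s^2-2/s\tag{21}$$

in the domain $\Omega=\{s=u-it:\ u,t>0,\ u|s|^2>1\}$. Since ${\rm Im}\,x=2t(u-|s|^{-2})$, no root crosses $\partial\Omega$ while ${\rm Im}\,x>0$. Exactly one root lies in $\Omega$ as $x\to i\infty$, and so the same holds throughout the upper half plane. Its boundary values are real for $x\le0$. For $x>0$ they satisfy $u|s|^2=1$, which gives the first formula in (5).

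For bounded $x$ we have $1\le|s|\le C$ and $u\ge1/C$. The diagonal matrix $G_s=(y^2+s^2)^{-1}$ thus has entries bounded by $C/(1+y^2)$. By (18), $\mathcal S[G_s]$ is diagonal, and up to the factor $1+O(1/L)$ its entries are

$$\frac1{w^4\rho L^3}\sum_{p'\in S}\frac{\hat f(p)\hat f(p')\,\epsilon(p-p')^2}{y(p')^2+s^2}.$$

On the shell, $|p|=p_0+O(\kappa w)$ and $\hat f=1+O(\kappa w)$. The average of $\epsilon(p-p')^2$ over the sphere of radius $p_0$ is $(2p_0^2)^{-1}\int_0^{2p_0}\epsilon^2q\,dq$. Using (3), and extending the $y$ integral to the whole line at a cost $O(1/\kappa)$, we find

$$\begin{gathered}
\mathcal S[G_s]=\frac2\pi\int\frac{dy}{y^2+s^2}+O(\ell^{-2})=\frac2s+O(\ell^{-2}),\\
\mathcal N^{-1}\,{\rm Tr}\,G_s=\frac\pi s+O(\ell^{-2}).
\end{gathered}\tag{22}$$

Take $s=1$ in (F5). Then $Z_{\rm free}\ge-C\ell^{-2}$, and (F2) gives $Z\ge-C\ell^{-2}$ outside an event of probability $2e^{-\ell}$. For $x\le-C/\ell$, Eq. (19) now makes the terms $N'$ in (16) vanish. Only $N_{\rm ac}$ remains, and counting wavevectors gives (6).

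(vi) It remains to obtain (4). Let $x$ be bounded, with $\eta={\rm Im}\,x\ge1/\ell$. By (21) and (22), $G_s^{-1}=A-\Lambda-\mathcal S[G_s]$ for a diagonal matrix $\Lambda=x+O(\ell^{-2})$. Since ${\rm Im}\,G_s>0$ and ${\rm Im}\,\Lambda\ge\eta/2$, (F4) gives $G_s=G_{\rm free}(\Lambda)$.

Write $\mathcal R_\Lambda=(Z_{\rm free}-\Lambda)^{-1}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm defined by the trace and the free expectation. The identities

$${\rm Im}\,\mathcal R_\Lambda=\mathcal R_\Lambda({\rm Im}\,\Lambda)\mathcal R_\Lambda^*,\qquad \mathcal R_x-\mathcal R_\Lambda=\mathcal R_x(x-\Lambda)\mathcal R_\Lambda$$

give $\|\mathcal R_\Lambda\|_2^2\le C\mathcal N/\eta$ and $\|\mathcal R_x\|_2\le2\|\mathcal R_\Lambda\|_2$. The traces of $G_{\rm free}(x)$ and $G_s$ therefore differ by at most $C\mathcal N\ell^{-2}/\eta$. With (F3) and $D\le C\ell^2\mathcal N$,

$$\mathcal N^{-1}\,\mathbb E\,{\rm Tr}(Z-x)^{-1}=\pi/s+O(1/\ell).\tag{23}$$

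Let $\nu$ be the measure with this Stieltjes transform. The transform is bounded, so $\int d\nu(t)/(1+t^2)\le C$, and $\nu(I)\le C|I|$ for intervals of length at least $1/\ell$ in a bounded region. Convolution with a Lorentzian of width $1/\ell$ consequently changes $\nu([-1,x))$ by $O(\ell^{-1}\log\ell)$. The mass below $-1$ is exponentially small by step (v).

By (21), $-2s-s^{-2}$ is a primitive of $1/s$ with respect to $x$. It is Lipschitz because $|s|\geq1$. Its imaginary part is zero for real $x\le0$, and equals $2t(1-u^3)=2\Phi$ for $x>0$. Integrating (23) gives

$$\mathbb EN_Z(x)=\mathcal N[2\Phi(x)+O(\ell^{-1}\log\ell)].$$

Finally, $\Phi$ is Lipschitz and $N_{\rm ac}=O(w^3L^3)$. Equations (12), (16) and (19) now give (4). ∎

**Proof of Theorem 2.** Here $m\asymp1/\rho$ and $E=e/\rho^2$. We take $k_1=\ell^{-3}$ and do not condition on the particle number. Errors on $\mathcal A$ are measured against the multiplier $\Theta(k)=(\rho^{-1}+k^2)^2$.

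(i) We eliminate $\mathcal A^\perp$. Let $H_\perp$ be the compression of $H$ to that space, and let a superscript $\perp$ denote projection on it. By (13) and the form of $\mathcal E'$,

$$H_\perp-E\ge\inf_{p>k_1}\epsilon(p)-C\zeta\ge k_1^4/C.$$

Thus $N(E)$ is the number of negative eigenvalues of the Schur complement

$$\mathcal F(\phi)=\mathcal E(\phi)-E\|\phi\|_\mu^2-\big\langle(B\phi)^\perp,(H_\perp-E)^{-1}(B\phi)^\perp\big\rangle_\mu,\qquad\phi\in\mathcal A.$$

Put $\chi=P\epsilon^{-1}B\phi$. By (15), $\|\chi\|_{(4)}\le Ck_1^{-4}\zeta\|\nabla\phi\|$. Since $\chi$ is orthogonal to $\mathcal A$ in $L^2(dx)$, Eq. (13) gives $\|\chi-\chi^\perp\|_\mu\le C\zeta\|\chi\|_{(4)}$. Moreover $H\chi=PB\phi+B\chi$ and $(PB\phi)^\perp=(B\phi)^\perp$. Therefore

$$\|(H_\perp-E)\chi^\perp-(B\phi)^\perp\|_\mu\le C\zeta\|\chi\|_{(4)}.$$

We apply $(H_\perp-E)^{-1}$ and use (13) once more. The last scalar product in $\mathcal F$ becomes

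$$\langle B\phi,P\epsilon^{-1}B\phi\rangle+O(\zeta^3k_1^{-8})\|\nabla\phi\|^2,\qquad \zeta^3k_1^{-8}=\ell^{-3}/\rho.$$

(ii) We bound the part of $\mathcal E(\phi)$ that is linear in $\xi$, namely $\int\xi(dx)\int f(r)|\phi(x+r)-\phi(x)|^2d^3r$. Expand the difference in $r$. Its Taylor remainder of order $j$ lies in $\mathcal A$ and has norm at most $|r|^j\|\nabla^j\phi\|$. In the square, the term quadratic in $r$ integrates to $2m|\nabla\phi|^2$, and the cubic term vanishes by parity. By (13), the linear part is at most

$$C\zeta\big(m\|\nabla\phi\|^2+k_1\|\nabla\phi\|\|\nabla^2\phi\|+\|\nabla^2\phi\|^2\big)\le C\ell^{-2}\langle\phi,\Theta\phi\rangle,$$

where we used $\zeta k_1=\ell^{-2}\rho^{-1/2}$.

(iii) We collect the terms quadratic in $\xi$. In the plane-wave basis, $B_{pk}=[\epsilon(p)-\epsilon(p-k)]\xi_{p-k}$. As a form, $\mathcal F=\epsilon-E+Q+O(\ell^{-2})\Theta$, where

$$Q_{kk'}=\sum_pF(p)\,\xi_{k-p}\,\xi_{p-k'},$$

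$$\begin{aligned}
F(p)={}&\tfrac12[\epsilon(p)+\epsilon(p-k-k')-\epsilon(p-k)-\epsilon(p-k')]\\
&-\mathbf 1_{|p|>k_1}\frac{[\epsilon(p)-\epsilon(p-k)][\epsilon(p)-\epsilon(p-k')]}{\epsilon(p)}.
\end{aligned}\tag{24}$$

The first line comes from (14), symmetrized under $p\to k+k'-p$. For $k_1<|p|\le1$ we have $\epsilon\asymp p^4$ and $|\epsilon(p)-\epsilon(p-k)|\le C|k||p|^3$. It follows that $|F(p)|\le C|k||k'|(1+|p|)^{-4}$ for all $p$.

The first line of (24) sums to zero over $p$. For the second, dominated convergence gives, uniformly in $|k|\le k_1$,

$$\mathbb EQ_{kk'}=-\delta_{kk'}\frac{k^2}\rho\Big[\frac13\int\frac{d^3p}{(2\pi)^3}\frac{\epsilon'(p)^2}{\epsilon(p)}\Big|_{m=0}+o(1)\Big]=-\delta_{kk'}\frac{k^2}\rho[J_0+o(1)].$$

Here we used $\epsilon'(p)=\frac12p^3e^{-p^2/2}$ at $m=0$.

For $j\ge2$, the joint cumulant of $j$ Poisson modes $\xi_q$ is $(\rho L^3)^{1-j}$ if their wavevectors sum to zero, and vanishes otherwise. Hence

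$${\rm Var}\,Q_{kk'}\le\frac{2\sum_p|F|^2}{(\rho L^3)^2}+\frac{|\sum_pF|^2}{(\rho L^3)^3}\le\frac{Ck^2k'^2}{\rho^2L^3}.$$

Since $\sum_{|k|\le k_1}k^2/\Theta(k)\le Ck_1L^3$, the matrix $\Theta^{-1/2}(Q-\mathbb EQ)\Theta^{-1/2}$ has mean squared Hilbert–Schmidt norm at most $Ck_1^2L^3/\rho^2$. On average, at most $CL^3/\rho^2$ of its eigenvalues exceed $1/\ell$ in modulus.

Up to a perturbation of that mean rank, we have shown that

$$\mathcal F=(m-J_0/\rho)k^2+k^4/8-E+o(1)\,\Theta .$$

The rank is negligible compared with $\rho^{-3/2}L^3$. Setting $k=q/\sqrt\rho$, counting wavevectors and using (12) gives (11). ∎

In summary, the scalar model has unstable modes at every finite density once some springs are negative, but its instability becomes sharp in two limits that can be solved. When a sphere of wavevectors softens, the instability is preceded by a BP with the three experimental features listed at the outset. The exponent $\beta=1/2$ of [1] is then exact, while the peak frequency and the critical DOS follow the laws predicted in [5]. The excess modes come from the flat part of the dispersion. By (16) they decouple from sound at leading order, so hybridization is not required for a peak. When the sound velocity softens instead, as for the springs of [1] near $\alpha=1/5$, the threshold is (10) and no peak accompanies it. A mechanical instability thus does not by itself imply a BP. Our results are asymptotic: they do not cover the moderate densities simulated in [1] at $\alpha=0.1$, and they leave open the shape of the tail below the edge.

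---

[1] T. S. Grigera, V. Martín-Mayor, G. Parisi and P. Verrocchio, *Boson peak in an harmonic scalar model*, arXiv preprint (October 2001), and references therein.

[2] *A flat-band perspective on the boson peak in amorphous solids*, arXiv:2509.06340.

[3] T. S. Grigera, V. Martín-Mayor, G. Parisi and P. Verrocchio, Nature **422**, 289 (2003); S. Ciliberti *et al.*, J. Chem. Phys. **119**, 8577 (2003).

[4] F. Vogel and M. Fuchs, arXiv:2211.10891; P. Baumgärtel, F. Vogel and M. Fuchs, arXiv:2309.08028.

[5] E. DeGiuli, A. Laversanne-Finot, G. Düring, E. Lerner and M. Wyart, Soft Matter **10**, 5628 (2014).

[6] S. Franz, G. Parisi, P. Urbani and F. Zamponi, Proc. Natl. Acad. Sci. USA **112**, 14539 (2015).

[7] S. Takeno and M. Goda, Prog. Theor. Phys. **48**, 1468 (1972).

[8] A. G. Galstyan and M. E. Raikh, Phys. Rev. B **58**, 6736 (1998).

[9] J. Magnen, G. Poirot and V. Rivasseau, arXiv:cond-mat/9611236.

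[10] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[11] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. **234**, 419 (2023); arXiv:2108.06312.

[12] T. Brailovskaya and R. van Handel, Geom. Funct. Anal. **34**, 1734 (2024); arXiv:2201.05142.

[13] G. Parisi, arXiv:cond-mat/0512004.

[14] V. Martín-Mayor, M. Mézard, G. Parisi and P. Verrocchio, J. Chem. Phys. **114**, 8068 (2001).

[15] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[16] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[17] F. Lehner, Amer. J. Math. **121**, 453 (1999); see also Lemma 2.4 of [11].
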